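\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[On the moment condition for Volterra equations]{On the moment condition for nonlinear Volterra equations of positive type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 45M05; Secondary 45D05, 45G10, 45J05}
\keywords{Volterra equations; kernels of positive type; limit equations; moment conditions; Wiener's theorem}

\begin{abstract}
Bounded solutions of a nonlinear Volterra equation with a kernel of positive type are expected to approach equilibrium when the forcing term tends to zero. For continuous nonlinearities, the theorems of Staffans and Londen to this effect assume that the kernel has a finite first moment. We show that this assumption cannot be dropped, even for kernels of strong positive type, and that in general no moment of lower order can replace it. For sectorial kernels and nonlinearities of order $\alpha$ at the origin, the critical order is $(1-\alpha)/(1+\alpha)$. For Lipschitz nonlinearities we give a necessary and sufficient condition that involves neither moments nor spectral synthesis.
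\end{abstract}

\maketitle

\section{Introduction}

The asymptotic behavior of the bounded solutions of
\begin{equation}\label{V}
x'(t)+\int_{[0,t]}g(x(t-s))\dd\mu(s)=f(t),\qquad t\geq0,
\end{equation}
is a classical topic in the theory of integral equations, see \cite{levin,levin-shea,nohel-shea,staffans1,staffans2} and \cite[Chaps.~15--19]{GLS}. When the kernel is of positive type and $f$ is integrable, the total dissipation of energy is finite, and a Tauberian argument leads to $g(x(t))\to0$. When $f$ only tends to zero the dissipation may be infinite. Staffans \cite{staffans3} and Londen \cite{londen1} treated this case for continuous $g$ by assuming that $\mu$ has a finite first moment. Londen later relaxed the moment condition at the cost of further hypotheses on $g$ and on the Fourier transform of $\mu$, see \cite{londen2} and \cite[Chap.~19]{GLS}.

These works leave the question whether a moment condition is needed at all, and to our knowledge it has remained undecided. We show here that one is needed, and we determine for a natural class of equations how its order depends on the nonlinearity.

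We first fix our conventions. Throughout the article $\mu$ is a real finite Borel measure on $[0,\infty)$ of \emph{positive type}, that is, its Fourier transform $\hat\mu(\xi)=\int e^{-i\xi t}\dd\mu(t)$ satisfies $\re\hat\mu\geq0$. We put
$$
Z=\{\xi\in\R:\ \re\hat\mu(\xi)=0\}.
$$
The function $g:\R\to\R$ is continuous. Solutions of (\ref{V}) are locally absolutely continuous and satisfy the equation almost everywhere. We call the pair $(\mu,g)$ \emph{stable} if, for every $f\in L^\infty(0,\infty)$ with $f(t)\to0$, each bounded solution of (\ref{V}) satisfies $g(x(t))\to0$ as $t\to\infty$. The usual hypothesis that excludes linear resonance is
\begin{equation}\label{H}
\hat\mu(0)>0\qquad\mbox{and}\qquad \hat\mu=0\ \mbox{ on }Z,
\end{equation}
and the moment condition of order $\beta$ is
\begin{equation}\label{M}
\int_{[0,\infty)}t^{\beta}\dd|\mu|(t)<\infty .
\end{equation}

Our first result shows that (\ref{H}) does not imply stability, even when $Z$ is empty.

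\begin{theorem}\label{th1}
Let $a_0(t)=(1-t)_+^2$ for $t\geq0$, and let $\varepsilon>0$. There are a continuous function $a\in L^1[0,\infty)$ and a constant $c>0$ with
$$
\|a-a_0\|_{1}\leq\varepsilon\qquad\mbox{and}\qquad \re\hat a(\xi)\geq\frac{c}{1+\xi^2},\quad \xi\in\R,
$$
and a continuous odd function $g$, such that $(a(t)\dd t,g)$ is not stable.
\end{theorem}

The function $g$ that we construct oscillates rapidly. Instability also occurs, however, for the monotone functions
$$
g_\alpha(x)=\sgn(x)\min(|x|,1)^{\alpha},\qquad 0<\alpha<1,
$$
and here we can locate the threshold exactly. We call $\mu$ \emph{sectorial} if $\hat\mu(0)>0$ and $|\hat\mu|\leq C\re\hat\mu$ for some $C$. Such measures satisfy (\ref{H}).

\begin{theorem}\label{th2}
Let $0<\alpha<1$ and $\beta_\alpha=(1-\alpha)/(1+\alpha)$.
\begin{itemize}
\item[(i)] Suppose that $xg(x)>0$ for $x\neq0$, that $\liminf_{x\to0}g(x)/x>0$, and that $g(x)=O(|x|^\alpha)$ as $x\to0$. If $\mu$ is sectorial and satisfies (\ref{M}) with $\beta=\beta_\alpha$, then $(\mu,g)$ is stable.
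\item[(ii)] For each $0\leq\beta<\beta_\alpha$ there is a sectorial measure $\mu$, with $Z=\{-1,1\}$, that satisfies (\ref{M}) and for which $(\mu,g_\alpha)$ is not stable.
\end{itemize}
\end{theorem}

\begin{corollary}
For no $\beta<1$ do (\ref{H}) and (\ref{M}) imply that $(\mu,g)$ is stable for all continuous non-decreasing $g$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{th2}(ii) with $\alpha$ so small that $\beta_\alpha>\beta$.
\end{proof}

At the Lipschitz endpoint the obstruction disappears. The next criterion is of the kind familiar from absolute stability theory. As in Theorem \ref{th2}(i), the set $Z$ need not be countable or a set of spectral synthesis.

\begin{theorem}\label{th3}
Let $\Lambda>0$. The pair $(\mu,g)$ is stable for every $g$ with Lipschitz constant at most $\Lambda$ if and only if
\begin{equation}\label{Lip}
\Lambda|\hat\mu(\xi)|<|\xi|\qquad\mbox{for all }\xi\in Z.
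\end{equation}
In particular, (\ref{H}) implies stability for every locally Lipschitz $g$.
\end{theorem}

Our main contributions are Theorem \ref{th1} and Theorem \ref{th2}(ii). The idea of trading moments of the kernel for regularity of the nonlinearity is Londen's. Theorem \ref{th2}(i) and the last assertion of Theorem \ref{th3} are close to his results, and we claim no priority for them or for the exponent $\beta_\alpha$ as a sufficient condition. We prove them in Section \ref{sufficient} in the form that matches our examples. Theorem \ref{th2}(ii) is shown in Section \ref{power} and Theorem \ref{th1} in Section \ref{strong}.

\section{Tools for the limit equation}

Let $x$ be a bounded solution of (\ref{V}) with $f\in L^\infty$ and $f(t)\to0$. It is Lipschitz continuous, so every sequence of translates $x(\cdot+t_n)$ with $t_n\to\infty$ has a locally uniformly convergent subsequence. We write $\Omega(x)$ for the set of all such limits. By dominated convergence, each $y\in\Omega(x)$ solves the \emph{limit equation} (cf. \cite{levin-shea})
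\begin{equation}\label{L}
y'+\mu*g(y)=0\qquad\mbox{on }\R .
\end{equation}

Let $G$ be a primitive of $g$. For real $u\in L^2(\R)$ we set
$$
Q(u)=\int_{\R}u\,(\mu*u)\dd t=\frac1{2\pi}\int_{\R}\re\hat\mu\,|\hat u|^2\dd\xi\geq0 .
$$
An \emph{$L$-cutoff} is a continuous function $\chi$ that equals $1$ on some $[t_1,t_2]$, $t_1\leq t_2$, vanishes off $[t_1-L,t_2+L]$, and is linear on the two remaining intervals, its \emph{ramps}. It is \emph{short} if $t_2=t_1+L$. If $y$ is a bounded solution of (\ref{L}) and $\psi=g(y)$, then
\begin{equation}\label{comm}
\chi y'=-\mu*(\chi\psi)-D,\qquad D(t)=\int(\chi(t)-\chi(t-s))\psi(t-s)\dd\mu(s).
\end{equation}
Multiplying by $\chi\psi$ and integrating by parts, we get
\begin{equation}\label{energy}
\int_\R(\chi^2)'G(y)\dd t=Q(\chi\psi)+\int_\R\chi\psi D\dd t .
\end{equation}
The left-hand side is a weighted mean of $G(y)$ over the left ramp minus a weighted mean over the right ramp. Put
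$$
N_L=\sup_{t\in\R}\|\psi\|_{L^2(t,t+L)},\qquad m(L)=\int\min(1,s/L)\dd|\mu|(s),
$$
so that $m(L)\to0$ as $L\to\infty$. For a short cutoff, $\chi-\chi(\cdot-s)$ is bounded by $\min(1,s/L)$ and is supported in two intervals of length $3L$. Minkowski's inequality and (\ref{energy}) then give
\begin{equation}\label{short}
\|\chi\psi\|_2\leq2N_L,\quad \|D\|_2\leq3m(L)N_L,\quad Q(\chi\psi)\leq2\|G(y)\|_\infty+6m(L)N_L^2 .
\end{equation}
The use of commutators with slowly varying cutoffs in uniformly local norms is known from Sj\"ostrand's proof of his version of Wiener's lemma \cite{sjostrand}.

Our criterion for stability reads as follows. Here $\chi_L$ is the $L$-cutoff with $[t_1,t_2]=[-L,L]$.

\begin{lemma}\label{lemstable}
Let (\ref{M}) hold with $0\leq\beta<1$, and put $q=2/(1-\beta)$. Let $x$ be as above and assume:
\begin{itemize}
\item[(a)] $\|g(y)\|_q\leq K$ for some $K$ and all $y\in\Omega(x)$;
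\item[(b)] if $y\in\Omega(x)$ and $Q(\chi_Lg(y))\to0$ as $L\to\infty$, then $g(y)=0$.
\end{itemize}
Then $g(x(t))\to0$.
\end{lemma}
\begin{proof}
Every $L$-cutoff satisfies $\|\chi-\chi(\cdot-s)\|_1\leq2s$. Since $2/q+\beta=1$, H\"older's inequality yields, for all $y\in\Omega(x)$ and all $L$-cutoffs,
\begin{equation}\label{flux}
\left|\int\chi\psi D\dd t\right|\leq K^2\int(2s)^\beta\min(1,s/L)^{1-\beta}\dd|\mu|(s)=:\epsilon(L),
\end{equation}
and $\epsilon(L)\to0$ by dominated convergence.

Suppose that the conclusion fails. Then $\psi_0=g(y_0)\neq0$ for some $y_0\in\Omega(x)$. Being uniformly continuous and in $L^q$, the function $\psi_0$ tends to $0$ at $\pm\infty$. The set $S=\{G(c):\ |c|\leq\|x\|_\infty,\ g(c)=0\}$ is compact, and it has measure zero by Sard's theorem. The cluster sets of $G(y_0)$ at $\pm\infty$ are intervals contained in $S$, so they are single points $v_\pm$. By (\ref{energy}) and (\ref{flux}), $Q(\chi_L\psi_0)\to v_--v_+$, and hence $v_->v_+$ by (b).

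Choose $v\in(v_+,v_-)\setminus S$. There is $\eta>0$ such that $|G(c)-v|>\eta$ whenever $|c|\leq\|x\|_\infty$ and $|g(c)|\leq\eta$. Fix $L$ with $\epsilon(L)<2\eta$, and call an interval $[jL,(j+1)L]$, $j\in\mathbb N$, quiet if $|g(x)|\leq\eta$ on it. A quiet interval is either high, with $G(x)>v+\eta$ throughout, or low, with $G(x)<v-\eta$ throughout. Both kinds occur infinitely often, because $y_0\in\Omega(x)$.

By uniform continuity, the integral of $|g(x)|^q$ over an interval that is not quiet is at least a fixed positive number. In view of (a), there is thus an $n$ such that, from some point on, any $n$ consecutive intervals include a quiet one. Consequently, infinitely many low intervals are followed by a high one at distance at most $nL$. Passing to the limit, we find $y\in\Omega(x)$ and an $L$-cutoff such that $G(y)\leq v-\eta$ on its left ramp and $G(y)\geq v+\eta$ on its right ramp. Now (\ref{energy}) and (\ref{flux}) give $-2\eta\geq-\epsilon(L)$, a contradiction.
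\end{proof}

To disprove stability it is enough to find a homoclinic solution of the limit equation. We fix $\theta\in C_c^\infty(-2,2)$ with $0\leq\theta\leq1$ and $\theta=1$ on $[-1,1]$.

\begin{lemma}\label{lemunstable}
Let $g(0)=0$. If (\ref{L}) has a solution with $y(t)\to0$ as $|t|\to\infty$ and $g(y)\not\equiv0$, then $(\mu,g)$ is not stable.
\end{lemma}
\begin{proof}
By (\ref{L}), $y'$ is continuous and tends to $0$ at $\pm\infty$. Put
$$
x(t)=\sum_{n=1}^\infty\theta\left(\frac{t-4n^2}{n}\right)y(t-4n^2),
$$
where the terms have disjoint supports, and define the bounded function $f$ by (\ref{V}). Any sequence $t_k\to\infty$ has a subsequence along which $x(\cdot+t_k)$ converges, locally in $C^1$, to $0$ or to a translate of $y$. These limits solve (\ref{L}), so $f(t_k)\to0$ along the subsequence. Hence $f(t)\to0$, whereas $g(x(t))\not\to0$.
\end{proof}

We shall also need the matrix form of Wiener's theorem \cite[Chap.~2]{GLS}: \emph{if $K$ is an integrable real square matrix function on $\R$ and $\det(I-\hat K(\xi))\neq0$ for all $\xi\in\R$, then $I\delta_0-K$ has a convolution inverse $I\delta_0+K_1$ with $K_1$ real and integrable.} Here $\delta_0$ is the Dirac measure.

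\section{Sufficient conditions for stability}\label{sufficient}

In this section $x$ is a bounded solution of (\ref{V}), $y\in\Omega(x)$, $\psi=g(y)$, $\chi$ is a short $L$-cutoff with $L\geq1$, and $u=\chi\psi$. Constants do not depend on $y$, $\chi$, or $L$.

\begin{proof}[Proof of Theorem \ref{th3}]
Assume (\ref{Lip}). Then $0\notin Z$. Since $\hat\mu$ is bounded and continuous, compactness provides $\vartheta<1$ and $C$ such that, for all $\xi$,
\begin{equation}\label{symbol}
\Lambda^2|\hat\mu(\xi)|^2\leq\vartheta^2\xi^2+C\re\hat\mu(\xi)\qquad\mbox{and}\qquad1\leq C(\xi^2+\re\hat\mu(\xi)).
\end{equation}
We have $|\psi'|\leq\Lambda|y'|$ almost everywhere. By (\ref{comm}), (\ref{short}), and (\ref{symbol}),
$$
\|u'\|_2\leq\Lambda\|\mu*u\|_2+\Lambda\|D\|_2+\frac{2N_L}{L}\leq\vartheta\|u'\|_2+CQ(u)^{1/2}+o(1)N_L
$$
as $L\to\infty$. We absorb the first term on the right and use the second inequality in (\ref{symbol}) to obtain
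$$
\|u\|_2^2\leq CQ(u)+o(1)N_L^2\leq C+o(1)N_L^2 .
$$
Taking the supremum over all short $L$-cutoffs shows that $N_L\leq C$ for large $L$. This is condition (a) of Lemma \ref{lemstable} with $\beta=0$. If $Q(\chi_L\psi)\to0$, then $Q(\psi)=0$, so $\|\psi'\|_2\leq\Lambda\|\mu*\psi\|_2\leq\vartheta\|\psi'\|_2$ and $\psi=0$. Thus (b) holds too, and $(\mu,g)$ is stable. The last assertion of the theorem follows because $g$ may be modified outside the range of $x$.

Conversely, let (\ref{Lip}) fail at $\xi\in Z$. As $\hat\mu(\xi)$ is purely imaginary, there is a real $\lambda$ with $0<|\lambda|\leq\Lambda$ and $i\xi+\lambda\hat\mu(\xi)=0$. (If $\xi=0$, then $\hat\mu(0)=0$ and any such $\lambda$ will do.) For $g(x)=\lambda x$, the function $x(t)=\cos\xi t$ solves (\ref{V}) with $f(t)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}(i)]
Here $\beta=\beta_\alpha$ and $q=2/(1-\beta)=1+1/\alpha$. The hypotheses on $g$ give
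$$
|y|\leq C|\psi|\qquad\mbox{and}\qquad y^2+|\psi|^q\leq Cy\psi .
$$
Put $v=\chi y$ and $I=\int uv\dd t$, so that $\|v\|_2^2\leq CI$. Choose $\xi_0>0$ such that $\re\hat\mu>0$ on $[-\xi_0,\xi_0]$, and compute $I$ by Parseval's formula. The frequencies $|\xi|\leq\xi_0$ contribute at most $C\|v\|_2Q(u)^{1/2}$. For the others we use $v'=-\mu*u-D+\chi'y$ and $|\hat\mu|\leq C\re\hat\mu$. This gives
$$
I\leq CI^{1/2}Q(u)^{1/2}+CQ(u)+C\|\chi'y-D\|_2\|u\|_2 .
$$
Since $m(L)+1/L\leq CL^{-\beta}$, we deduce from (\ref{short}) that $I\leq C+CL^{-\beta}N_L^2$.

Let $P_L=\sup_t\int_t^{t+L}|\psi|^q$, which is finite. H\"older's inequality gives $N_L^2\leq L^\beta P_L^{1-\beta}$. Taking the supremum over $\chi$, we arrive at $P_L\leq C+CP_L^{1-\beta}$. As $\beta>0$, it follows that $P_L\leq C$, which is (a) of Lemma \ref{lemstable}. Finally, $\|\mu*(\chi_L\psi)\|_2^2\leq CQ(\chi_L\psi)$. If the latter tends to $0$, then $y'=-\mu*\psi=0$, and the constant $\psi\in L^q$ vanishes. This is (b).
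\end{proof}

\section{Sharpness of the exponent}\label{power}

We now prove Theorem \ref{th2}(ii). Fix $0<\beta<\beta_\alpha$. It suffices to construct an example that has finite moments of all orders less than $\beta$. Put
$$
p=\frac1\alpha,\qquad\sigma=\frac{\beta}{p-1},\qquad\Pi(z)=\frac{\Gamma(z+\beta)}{\Gamma(z)} .
$$
Then $p\sigma=\sigma+\beta$, and the inequality $\beta<\beta_\alpha$ is equivalent to $2\sigma+\beta<1$. We look for a solution of (\ref{L}) for which $g_\alpha(y(t))$ behaves like a multiple of $\re(e^{it}|t|^{-z_0})$ as $t\to-\infty$, where $\re z_0=\sigma$. The equation for the amplitude will be obtained by the classical method of averaging.

\subsection*{The kernel}
The expansion $\Pi(z)=z^\beta(1+\beta(\beta-1)/(2z)+O(|z|^{-2}))$ shows that
$$
\arg\Pi(\sigma-i\tau)=-\frac{\pi\beta}2-\frac{\beta(1-\beta-2\sigma)}{2\tau}+O(\tau^{-2}),\qquad\tau\to\infty .
$$
We can therefore fix $z_0=\sigma-i\tau$ with $-\pi/2<\arg\Pi(z_0)<-\pi\beta/2$. This is the step that requires $\beta<\beta_\alpha$. Let $c=-\varepsilon\Pi(z_0)$, with $\varepsilon>0$ small, so that
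\begin{equation}\label{arg}
0<\arg(c/i)<\pi(1-\beta)/2 .
\end{equation}
For $t>0$ define
$$
k(t)=2\re(ce^{it})\frac{t^{\beta-1}}{\Gamma(\beta)}-c_0e^{-t},\qquad c_0=2\re(c(-i)^{-\beta}).
$$
Its Laplace transform $\tilde k(s)=c(s-i)^{-\beta}+\bar c(s+i)^{-\beta}-c_0/(s+1)$ vanishes at $s=0$.

Consider $\tilde k(s)/s$ for $\re s\geq0$. By (\ref{arg}), its values lie in a sector $|\arg|\leq\vartheta<\pi/2$ on neighborhoods of $\pm i$ that do not depend on $\varepsilon$. Elsewhere it is $O(\varepsilon)$. We fix $\varepsilon$ so small that $1+\tilde k(s)/s$ has real part at least $1/2$ and stays in such a sector on the whole half-plane. Put
$$
M(s)=\frac1{1+\tilde k(s)/s},\qquad M(\pm i)=0 .
$$
This function is analytic for $\re s>0$ and continuous for $\re s\geq0$, and $1-M(s)=O(|s|^{-1-\beta})$ at infinity. The inverse Fourier transform $\kappa$ of $1-M(i\xi)$ is thus real, continuous, and zero on $(-\infty,0]$.

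Furthermore, $M(i\xi)$ is smooth for $\xi\neq\pm1$, and its first two derivatives are integrable at infinity. Near $\pm1$ its $j$th derivative is $O(|\xi\mp1|^{\beta-j})$, $j=0,1,2$. For large $t$, use a smooth cutoff to split off the part of $M(i\xi)$ where $|\xi\mp1|\leq2/t$, and integrate the rest of $1-M(i\xi)$ by parts twice. Both contributions are $O(t^{-1-\beta})$, so $\kappa(t)=O(t^{-1-\beta})$. Therefore
$$
\mu=\delta_0-\kappa(t)\dd t
$$
has finite moments of all orders less than $\beta$. Since $\hat\mu(\xi)=M(i\xi)$, it is sectorial and $Z=\{-1,1\}$. The identity $M\tilde k=s(1-M)$ shows that $\kappa$ is locally absolutely continuous and
\begin{equation}\label{kappa}
\kappa'=\mu*k .
\end{equation}

\subsection*{A solution near $-\infty$}
Write $g_*(x)=\sgn(x)|x|^\alpha$.

\begin{proposition}\label{propancient}
For large $T$ there is a non-zero $C^1$ function $y$ with $y(t)=O(|t|^{-\sigma-\beta})$, uniformly in $T$, such that
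\begin{equation}\label{resolved}
y'+g_*(y)=-k*y\qquad\mbox{on }(-\infty,-T].
\end{equation}
\end{proposition}

\begin{proof}
All constants in this proof are independent of $T\geq1$.

\emph{Step 1: fractional integrals.} Let $Ju(t)=\Gamma(\beta)^{-1}\int_0^\infty s^{\beta-1}u(t-s)\dd s$. Euler's beta integral gives
\begin{equation}\label{J1}
J(|t|^{-z-\beta})=|t|^{-z}/\Pi(z),\qquad t<0,\ \re z>0 .
\end{equation}
Suppose that $u(t)=O(|t|^{-\sigma-\beta})$ for $t\leq-T$. The $L^1$ distance between $s_+^{\beta-1}$ and its translate by $h$ is $2h^\beta/\beta$. Hence
\begin{equation}\label{J2}
Ju(t)-Ju(t-h)=O(h^\beta|t|^{-\sigma-\beta}),\qquad0\leq h\leq2\pi .
\end{equation}
For such $u$, and $0\leq\lambda\leq\beta$, we also have
\begin{equation}\label{J3}
\int_{t-2\pi}^tu(s)\dd s=O(|t|^{-\sigma-\beta-\lambda})\quad\Longrightarrow\quad Ju(t)=O(|t|^{-\sigma-\lambda}).
\end{equation}
Indeed, $J$ commutes with averaging over $[t-2\pi,t]$. So (\ref{J1}) bounds the average of $Ju$, and (\ref{J2}) bounds the difference between $Ju$ and its average.

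\emph{Step 2: a linear operator.} For complex-valued $w$ on $(-\infty,0)$ define
$$
\mathcal Lw=\Pi(z_0)|t|^{z_0}J\left(|t|^{-z_0-\beta}\Big(\frac{p+1}2w+\frac{p-1}2\bar w\Big)\right).
$$
Identifying $\mathbb C$ with $\R^2$, we have $\mathcal Lw(t)=\int_1^\infty K(r)w(rt)\dd r$, where $K$ is a real matrix function with $|K(r)|\leq C(r-1)^{\beta-1}r^{-\sigma-\beta}$. In particular, $\mathcal Lw(t)$ only depends on the values of $w$ to the left of $t$. The function
$$
\det\Big(I-\int_1^\infty K(r)r^{-z}\dd r\Big)
$$
is analytic for $\re z>-\sigma$. By the Riemann--Lebesgue lemma it tends to $1$ as $|\im z|\to\infty$, uniformly for $0\leq\re z\leq\beta$. It thus has finitely many zeros in this strip, and we can fix $\nu$ with $0<2\nu<\beta$ such that none of them lies on $\re z=2\nu$.

We apply Wiener's theorem in the variable $\log|t|$. It shows that $I-\mathcal L$ is invertible on the space of measurable functions on $(-\infty,0)$ for which $|t|^{2\nu}w(t)$ is bounded. The inverse acts on $|t|^{2\nu}w$ as the identity plus convolution, in $\log|t|$, with an integrable kernel.

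\emph{Step 3: the amplitude equation.} Set
$$
c_p=\frac1\pi\int_0^{2\pi}|\cos s|^{p+1}\dd s,\qquad A_0=(\varepsilon c_p)^{-1/(p-1)},
$$
so that $-cc_pA_0^{p-1}=\Pi(z_0)$. Assume $T^{-\nu}\leq1/2$. Let $W$ be the closed convex set of all complex-valued $w\in C_0(-\infty,-T]$ with
$$
|w(t)|\leq|t|^{-\nu},\qquad|w(t)-w(t-h)|\leq|t|^{-2\nu}\quad(0\leq h\leq2\pi).
$$
For $w\in W$ put $A(t)=A_0|t|^{-z_0}(1+w(t))$ and consider
\begin{equation}\label{ode}
y'+g_*(y)=\re(e^{it}A(t)),\qquad t\leq-T.
\end{equation}
The increasing function $(2A_0|t|^{-\sigma})^p$ is a supersolution, and its negative is a subsolution. Solving with $y(-n)=0$ and letting $n\to\infty$ along a subsequence, we obtain a solution $y=y_w=O(|t|^{-\sigma-\beta})$. The difference quotients of $g_*$ on $[-Y,Y]$ are at least $\alpha Y^{\alpha-1}$. Hence $y_w$ is the only bounded solution, and it depends continuously on $w$ in the uniform norm.

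Fix $t\leq-T$ and let $\zeta(s)=g_*^{-1}(\re(e^{is}A(t)))$, a $C^1$ function. For $s\in[t-4\pi,t]$, the functions $y$, $\zeta$, $\zeta'$ are $O(|t|^{-\sigma-\beta})$, and $A(s)-A(t)=O(|t|^{-\sigma-2\nu})$. Since $(\sigma+\beta)(1-\alpha)=\beta$, there is $c_1>0$ such that
$$
|y-\zeta|'\leq-c_1|t|^{\beta}|y-\zeta|+C|t|^{-\sigma-2\nu}
$$
almost everywhere on that interval. Thus $y-\zeta=O(|t|^{-\sigma-\beta-2\nu})$ on $[t-2\pi,t]$. On the other hand,
$$
\int_{t-2\pi}^te^{-is}\zeta(s)\dd s=\pi c_p|A(t)|^{p-1}A(t).
$$
It follows that (\ref{J3}) applies, with $\lambda=2\nu$, to $u=2e^{-it}y-c_p|A|^{p-1}A$.

We have $-k*y=\re(e^{it}\mathcal Ay)$, where
$$
\mathcal Ay(t)=-2cJ(e^{-it}y)(t)+c_0e^{-it}\int_0^\infty e^{-s}y(t-s)\dd s .
$$
The last term and its derivative are $O(|t|^{-\sigma-\beta})$. By what we have just shown,
$$
\mathcal Ay_w=-cc_pJ(|A|^{p-1}A)+O(|t|^{-\sigma-2\nu}).
$$
Insert here
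$$
|A|^{p-1}A=A_0^p|t|^{-z_0-\beta}\Big(1+\frac{p+1}2w+\frac{p-1}2\bar w+O(|t|^{-2\nu})\Big)
$$
and use (\ref{J1}). We obtain, uniformly for $w\in W$,
\begin{equation}\label{Phi}
\Phi(w):=A_0^{-1}|t|^{z_0}\mathcal Ay_w-1=\mathcal Lw+\mathcal E(w),\qquad\mathcal E(w)=O(|t|^{-2\nu}).
\end{equation}

\emph{Step 4: the fixed point.} Extend $\mathcal E(w)$ by zero to $(-T,0)$, and let $\Psi(w)$ be the restriction of $(I-\mathcal L)^{-1}\mathcal E(w)$ to $(-\infty,-T]$. Then $\Psi(w)=O(|t|^{-2\nu})$ and
\begin{equation}\label{Psi}
\Psi(w)=\mathcal L(\Psi(w)-w)+\Phi(w)\qquad\mbox{on }(-\infty,-T].
\end{equation}
Applying (\ref{J2}) to the two terms on the right, we get
$$
\Psi(w)(t)-\Psi(w)(t-h)=O(h^\beta|t|^{-\beta}),\qquad0\leq h\leq2\pi .
$$
Since $\nu<2\nu<\beta$, for large $T$ the map $\Psi$ sends $W$ into a relatively compact subset of $W$. If $w_n\to w$ in $W$, dominated convergence gives first $\mathcal E(w_n)\to\mathcal E(w)$ and then $\Psi(w_n)\to\Psi(w)$ pointwise. By compactness the latter convergence is uniform.

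Schauder's theorem now yields $w\in W$ with $\Psi(w)=w$. By (\ref{Psi}), $\Phi(w)=w$, that is, $\mathcal Ay_w=A$. So (\ref{ode}) becomes (\ref{resolved}), and $y_w\not\equiv0$ because $A$ does not vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}(ii)]
Take $y$ from Proposition \ref{propancient}, with $T$ so large that $|y|\leq1$. Then $g_*(y)=g_\alpha(y)$. The functions $y'$ and $|k|*|y|$ are bounded on $(-\infty,-T]$, so we may convolve (\ref{resolved}) with $\mu$. By (\ref{kappa}),
$$
y'-\kappa*y'+\mu*g_\alpha(y)=-\kappa'*y=-\kappa*y' .
$$
Hence $y$ solves (\ref{L}) on $(-\infty,-T]$. Since $g_\alpha$ is bounded and continuous, the Peano existence theorem for Volterra equations extends $y$ to a solution on $\R$, and $|y'|\leq\|\mu\|$.

This solution is bounded. In fact, choose $L$ with $2\int_L^\infty|\kappa|<\hat\mu(0)$. If $y(t)>1+L\|\mu\|$, then $g_\alpha(y)=1$ on $[t-L,t]$, so $y'(t)\leq-\hat\mu(0)+2\int_L^\infty|\kappa|<0$. The same argument applies to $-y$.

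If $y(t)\to0$ as $t\to\infty$, we invoke Lemma \ref{lemunstable}. Otherwise $g_\alpha(y(t))\not\to0$, and the restriction of $y$ to $[0,\infty)$ solves (\ref{V}) with $f(t)=\int_t^\infty\kappa(s)g_\alpha(y(t-s))\dd s\to0$.
\end{proof}

\section{An example with a kernel of strong positive type}\label{strong}

This section contains the proof of Theorem \ref{th1}. We construct the kernel, the nonlinearity, and a homoclinic solution simultaneously. At each step the error in (\ref{L}) is cancelled by the delayed effect of many small pulses in the remote past. Their signs are chosen so that the Fourier transform of the kernel hardly changes. The removal of errors by ever faster oscillations is in the spirit of Nash's iteration \cite{nash}.

All functions are now real and defined on $\R$, and kernels $a$ vanish on $(-\infty,0)$. Write $V(a)$ for the total variation of $a$ on $\R$, and $\|u\|_*=\sup_t|\int_{-\infty}^tu|$. Then
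\begin{equation}\label{norms}
\|a*u\|_\infty\leq V(a)\|u\|_*,\qquad\|a*u\|_*\leq\|a\|_1\|u\|_* .
\end{equation}
By ``both norms'' we mean $\|\cdot\|_\infty$ and $\|\cdot\|_*$.

A \emph{pulse} is a function $z\in C_c^1(\R)$ for which $\R$ splits into finitely many intervals on each of which $z$ is constant or strictly monotone. A \emph{state} is a triple $(a,g,y)$, where $a-a_0\in C_c^\infty(0,\infty)$, $g$ is continuous and odd, and $y$ is a pulse with $\int\phi(y)\dd t=0$ for every continuous odd $\phi$. Its \emph{error} is
$$
e=y'+a*g(y).
$$
Note that $e\in C_c(\R)$, $\int e=0$, and $V(a)\geq2$.

The first lemma says that a modification of $g$ can produce any prescribed signal, in a weak sense, along a prescribed path.

\begin{lemma}\label{lempulse}
Let $(a,g,y)$ be a state, $Y\in C^1_c(\R)$, and $w\in C_c(\R)$ with $\int w=0$. Put $v=w-g(Y)$. There are pulses $z_k$ and continuous odd functions $\gamma_k$ such that $\psi_k=(g+\gamma_k)(z_k)$ has integral zero and, as $k\to\infty$,
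\begin{itemize}
\item[(i)] $\|z_k-Y\|_\infty+\|\psi_k-w\|_*+\|\gamma_k(y)\|_1\to0$;
\item[(ii)] $\|z_k'\|_\infty\leq4\|Y'\|_\infty+o(1)$ and $\|\gamma_k\|_\infty\leq2\|v\|_\infty+o(1)$;
\item[(iii)] $\sup_{|x|\leq r}|\gamma_k(x)|\leq2\sup\{|v(t)|:\ |Y(t)|\leq2r\}+o(1)$ for each $r>0$.
\end{itemize}
\end{lemma}
\begin{proof}
Take an integer $n$ such that $Y$ and $w$ are supported in $(-n,n)$, and let $t_j=j/k$ for $|j|\leq nk$. Choose numbers $x_j$ with $|x_j-Y(t_j)|\leq k^{-2}$ whose absolute values are distinct and differ from the finitely many values, $0$ among them, that $|y|$ takes on intervals of constancy.

Let $z_k=x_j$ on $I_j=[t_j,t_j+1/(2k)]$. Join consecutive values, and join the first and last ones to $0$, by strictly monotone $C^1$ arcs over intervals of length $1/(2k)$. We take arcs with zero slope at their ends and with slope at most twice the mean slope. This defines a pulse with $\|z_k-Y\|_\infty\to0$ and $\|z_k'\|_\infty\leq4\|Y'\|_\infty+8/k$.

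Choose continuous odd functions $\phi_j$ with $|\phi_j|\leq1$ and $\phi_j(x_j)=1$, supported in disjoint neighborhoods of the pairs $\{\pm x_j\}$ of radius at most $1/k$. The function $y$ takes the values $\pm x_j$ only finitely often, and so does $z_k$ outside $\bigcup I_j$. Shrinking the neighborhoods, we may thus assume that $y$, and also $z_k$ outside $\bigcup I_j$, spends total time at most $1/k$ in them. Set
$$
\gamma_k=\sum_j(2v(t_j)+\lambda_k)\phi_j .
$$
For $\lambda_k=0$, convergence of Riemann sums gives $\|\gamma_k(z_k)-v\|_*\to0$, while $g(z_k)\to g(Y)$ in $L^1$. Moreover, $\int\sum_j\phi_j(z_k)\dd t\to n$. For large $k$ we can therefore choose $\lambda_k\to0$ so that $\int\psi_k=0$. All the assertions follow.
\end{proof}

The second lemma transports such a signal from the past to the present.

\begin{lemma}\label{lemecho}
Let $(a,g,y)$ be a state with error $e$, let $z$ be a pulse with $\int g(z)=0$, and let $b\in C_c^\infty(\R)$ and $\eta>0$. There is a state $(a+d,g,\tilde y)$ such that $\|d\|_1\leq\|b\|_1$, $V(d)\leq V(b)$,
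\begin{equation}\label{small}
\|d\|_\infty\leq\eta,\qquad|\hat d(\xi)|\leq\frac{\eta}{1+\xi^2},\qquad\tilde y=y\ \mbox{ on }[0,\infty),
\end{equation}
and $\|\tilde y-y\|_\infty\leq\|z\|_\infty$. Its error satisfies, in both norms,
$$
\|\tilde e\|\leq\|e+b*g(z)\|+\|z'+a*g(z)\|+\eta .
$$
\end{lemma}
\begin{proof}
For large even $n$ there are signs $\epsilon_1,\dots,\epsilon_n$ such that, with $\epsilon_j=0$ for the other indices,
$$
\sum_j\epsilon_j=0\qquad\mbox{and}\qquad\max_{l\neq0}|c_l|=o(1),\quad\mbox{where }c_l=\frac1n\sum_j\epsilon_j\epsilon_{j+l}.
$$
Indeed, for independent random signs and fixed $l\neq0$, the non-zero products $\epsilon_j\epsilon_{j+l}$ are independent random signs. So the second property holds with high probability, by Hoeffding's inequality. Expanding the square, we see that it implies
\begin{equation}\label{flat}
\sup_{s\in\R}\Big|\frac1n\sum_j\epsilon_je^{ijs}\Big|=o(1).
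\end{equation}
In particular, the first property can be achieved by changing $o(n)$ signs, and this preserves the second.

For large $T$ put
$$
\tilde y(t)=y(t)+\sum_j\epsilon_jz(t+jT),\qquad d(t)=\frac1n\sum_j\epsilon_jb(t-jT).
$$
The terms of $\tilde y$ have disjoint supports and $\sum\epsilon_j=0$, so we obtain a state. The bounds on $d$ hold for large $n$, by (\ref{flat}). Since $g$ is odd,
\begin{align*}
\tilde e={}&e+b*g(z)+\sum_j\epsilon_j(z'+a*g(z))(\cdot+jT)\\
&+\frac1n\sum_j\epsilon_j(b*g(y))(\cdot-jT)+\sum_{l\neq0}c_l(b*g(z))(\cdot-lT).
\end{align*}
In each of the three sums the terms have integral zero and, for large $T$, are supported in disjoint intervals. Either norm of such a sum equals the largest norm of its terms. The last two sums are therefore $o(1)$ as $n\to\infty$.
\end{proof}

We combine these lemmas in two ways. The first makes the error weakly small, and the second turns a weakly small error into a uniformly small one.

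\begin{proposition}\label{propstep}
Let $(a,g,y)$ be a state with $\|a\|_1\leq1$ and $\hat a(0)>0$. Let $\delta,A,A',r,r',\eta$ be positive numbers with $r'\leq r/8$ and
$$
\|e\|_\infty\leq\delta A,\qquad|g|\leq A\ \mbox{ on }[-r,r],\qquad|g|\leq A'\ \mbox{ on }[-2r',2r'] .
$$
There is a state $(a+d,\tilde g,\tilde y)$ that satisfies (\ref{small}),
$$
\|d\|_1\leq2\delta,\quad\|\tilde g-g\|_\infty\leq5A,\quad\|\tilde y-y\|_\infty\leq r,\quad|\tilde g|\leq4A'\ \mbox{ on }[-r',r'],
$$
and whichever of the following we prescribe:
\begin{itemize}
\item[(a)] $\|\tilde e\|_\infty\leq12A$ and $V(a+d)\|\tilde e\|_*\leq\eta$, provided that $\|e\|_*\leq\delta r/8$;
\item[(b)] $\|\tilde e\|\leq V(a)\|e\|_*/\delta+\eta$ in both norms.
\end{itemize}
\end{proposition}
\begin{proof}
Let $E(t)=\int_{-\infty}^te$, which belongs to $C^1_c(\R)$. Fix an even probability density $\rho\in C_c^\infty(\R)$ and put $\rho_h(t)=\rho(t/h)/h$. We use a small parameter $h$ and large parameters $K$, $H$, $k$, chosen in this order. Define
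$$
b=\delta(\rho_h-\rho_K),\qquad\Theta(t)=\frac{r\,\theta(t/H)}{2\hat a(0)},\qquad w=-\Theta'-\frac e\delta .
$$
Let $Y=a*(\Theta+E/\delta)$ in case (a) and $Y=a*\Theta$ in case (b). We apply Lemma \ref{lempulse} and set $\tilde g=g+\gamma_k$. We then apply Lemma \ref{lemecho} to $(a,\tilde g,y)$, $z_k$, and $b$, with a tolerance that is chosen last and is as small as we please.

For large $H$ we have $a*\Theta=r/2$ on the support of $e$, and $\|a*\Theta\|_\infty\leq5r/8$. In case (a), $\|a*E/\delta\|_\infty\leq r/8$. So in both cases $|Y|\leq3r/4$ everywhere and $Y\geq3r/8>2r'$ on the support of $e$. It follows that $|v|\leq2A+O(1/H)$ everywhere, and that $|v|\leq A'+O(1/H)$ where $|Y|\leq2r'$. The two lemmas now give the stated bounds for $d$, $\tilde g$, and $\tilde y$, as well as $|\psi_k|\leq6A$.

It remains to estimate the two functions that occur in Lemma \ref{lemecho}, namely
$$
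e_1=e+a*\gamma_k(y)+b*\psi_k\qquad\mbox{and}\qquad e_2=z_k'+a*\psi_k .
$$
By Lemma \ref{lempulse}(i) and (\ref{norms}), as $k\to\infty$,
$$
e_1\to e+b*w=(e-\rho_h*e)+\rho_K*e-b*\Theta'
$$
in both norms. The third term tends to $0$ in both norms as $H\to\infty$, because $\int b=0$. So does the second as $K\to\infty$, because $e,E\in L^1$. As $h\to0$, the first term tends to $0$ uniformly, and
$$
\|e-\rho_h*e\|_*=\|E-\rho_h*E\|_\infty=o(h),
$$
since $E\in C_c^1$ and $\rho$ is even. Also $V(a+d)\leq V(a)+V(b)=O(1/h)$, uniformly for $K\geq h$. Hence $\|e_1\|_\infty$ and $V(a+d)\|e_1\|_*$ can be made arbitrarily small.

Next, write
$$
e_2=(z_k-Y)'+a*(\psi_k-w)+(Y'+a*w).
$$
As $k\to\infty$, the first term tends to $0$ in $\|\cdot\|_*$, and the second does so in both norms. In case (a) the third term vanishes. Thus $\|e_2\|_*\to0$ and $\|Y'\|_\infty\leq\|w\|_\infty\leq A+O(1/H)$, so that
$$
\|e_2\|_\infty\leq4\|Y'\|_\infty+6A+o(1)\leq11A .
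$$
This proves (a). In case (b), $\|(z_k-Y)'\|_\infty\leq O(1/H)+o(1)$. The third term is now $-a*e/\delta$, and by (\ref{norms}) both of its norms are at most $V(a)\|e\|_*/\delta$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
We may assume $\varepsilon\leq1/6$. We have $\|a_0\|_1=\hat a_0(0)=1/3$ and
$$
\re\hat a_0(\xi)=\frac{2(\xi-\sin\xi)}{\xi^3}\geq\frac{2c}{1+\xi^2}
$$
for some $c>0$. Start with the state $(a_0,g_0,y_0)$, where $g_0=0$ and $y_0(t)=z(t)-z(t-1)$ for a non-zero pulse $z$ supported in $(0,1)$. Let $\delta_n=\varepsilon2^{-n-3}$ and $A_n=4^{-n}A_0$. We construct states $(a_n,g_n,y_n)$, with errors $e_n$, and numbers $r_n>0$ such that
\begin{equation}\label{induction}
|g_n|\leq A_n\ \mbox{ on }[-r_n,r_n],\qquad\|e_n\|_\infty\leq\delta_nA_n,\qquad\|e_n\|_*\leq\delta_nr_n/8 .
\end{equation}
For $n=0$ this holds once $A_0$ and $r_0$ are large.

Given the $n$th state, choose $0<r_{n+1}\leq r_n/16$ such that $|g_n|\leq A_{n+1}/16$ on $[-4r_{n+1},4r_{n+1}]$. Then choose $0<\eta_n\leq c2^{-n-2}$ with
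$$
\eta_n/\delta_n+\eta_n\leq\delta_{n+1}\min(A_{n+1},r_{n+1}/8).
$$
We apply Proposition \ref{propstep} twice, each time with $\delta=\delta_n$, $r=r_n$, and $\eta=\eta_n$. The first time we use case (a) with
$$
A=A_n,\qquad A'=A_{n+1}/16,\qquad r'=2r_{n+1}.
$$
The resulting nonlinearity is bounded by $6A_n$ on $[-r_n,r_n]$ and by $A_{n+1}/4$ on $[-2r_{n+1},2r_{n+1}]$, and the resulting error is bounded by $12A_n$. We can thus apply case (b) to the new state with
$$
A=12A_n/\delta_n,\qquad A'=A_{n+1}/4,\qquad r'=r_{n+1}.
$$
This produces a state $(a_{n+1},g_{n+1},y_{n+1})$ whose error is at most $\eta_n/\delta_n+\eta_n$ in both norms, so (\ref{induction}) holds for $n+1$. All kernels that occur lie within distance $\sum4\delta_n=\varepsilon$ of $a_0$ in $L^1$. Hence the conditions $\|a\|_1\leq1$ and $\hat a(0)>0$ are always met.

The bounds
\begin{gather*}
\|a_{n+1}-a_n\|_1\leq4\delta_n,\qquad\|a_{n+1}-a_n\|_\infty\leq2\eta_n,\\
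\|g_{n+1}-g_n\|_\infty\leq65A_n/\delta_n,\qquad\|y_{n+1}-y_n\|_\infty\leq2r_n
\end{gather*}
are summable. Therefore $a_n\to a$ in $L^1$ and uniformly, while $g_n\to g$ and $y_n\to y$ uniformly. The kernel $a$ is continuous on $[0,\infty)$, it satisfies $\|a-a_0\|_1\leq\varepsilon$, and (\ref{small}) gives $\re\hat a(\xi)\geq c/(1+\xi^2)$. The function $g$ is continuous and odd, and $y$ tends to $0$ at $\pm\infty$.

Since $e_n\to0$ uniformly, we have $y'+a*g(y)=0$. Finally, $y=y_0$ on $[0,\infty)$, so $y$ is not constant and $g(y)\not\equiv0$. Lemma \ref{lemunstable} completes the proof.
\end{proof}

\begin{remark}
The two examples have different features. In Theorem \ref{th1} the set $Z$ is empty, but we have no control on the sign of $g$ or on the fractional moments of the kernel. In Theorem \ref{th2}(ii) the nonlinearity is monotone and the order of the moment is optimal, but $Z$ has two points. We do not know whether stability can fail when $g$ is monotone and $Z$ is empty.
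\end{remark}

\end{document}
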